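# Sorting sheets: a short proof of White's theorem on varifolds and mod 2 flat chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that if integral varifolds $V_i$ converge to $V$ with locally bounded first variation, and if the boundaries of the associated mod 2 flat chains $[V_i]$ converge, then $[V_i]\to[V]$. We give a short direct proof from the monotonicity formula. It uses neither the compactness theorem for flat chains nor any lemma quoted from the proof of Allard's integrality theorem. It also shows that the hypothesis on the boundaries is unnecessary, which answers a question in White's paper.

## 1. Introduction

Let $U\subset\mathbb R^N$ be open. Reducing the multiplicity of an $m$-dimensional integral varifold $V$ in $U$ modulo 2 gives a rectifiable mod 2 flat chain $[V]$.

**Theorem 1.** *Let $V_i$ and $V$ be $m$-dimensional integral varifolds in $U$. Suppose that $V_i\to V$ as varifolds and that*
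$$\limsup_{i\to\infty}\|\delta V_i\|(K)<\infty\quad\text{for every compact }K\subset U.$$
*Then $[V_i]\to[V]$ in the flat topology. In particular, $\partial[V_i]\to\partial[V]$.*

### What was known

White [W1, Theorems 1.1 and 3.3] proved this under the additional hypothesis that the boundaries $\partial[V_i]$ converge. He wrote that he did not know whether that hypothesis is necessary. The theorem is a standard tool in mean curvature flow (see, for example, [W2] and [DGS]), and I know of no other proof of it.

White's proof rests on two substantial inputs.

1. Fleming's compactness theorem for flat chains [Fl], which White extends in an appendix to noncompact chains with convergent boundaries. This produces an unknown subsequential limit chain, which must then be shown to be rectifiable and identified by blow-up. The boundary hypothesis enters here.
2. The key lemma in the proof of Allard's integrality theorem [Si, Lemma 42.9], in a form stronger than its printed statement [W1, Remark 3.5].

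### What is new

We eliminate the first input, and with it the boundary hypothesis, by estimating the flat distance from $[V_i]$ to $[V]$ directly. We replace the second by a short induction (Lemma 2), proved in full.

The idea is as follows. Near a horizontal plane of multiplicity $n$, after a set of small measure is discarded, no steeply stacked set of points of $V_i$ has total multiplicity above $n$. So most vertical fibres contain exactly $n$ points, counted with multiplicity. Sort each fibre along one generic direction. If the $j$-th point rose too fast from one fibre to another, then the lowest $j$ points of the first fibre and the highest $n-j+1$ of the second would form a steep stack of $n+1$ points. So, up to small mass, $V_i$ is a sum of $n$ ordinary Lipschitz graphs, and each graph is flat-close to the plane.

Sections 3–5 contain the whole proof. Section 6 recovers White's companion theorem for currents.

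### Credit for ideas

The use of good points goes back to Allard [Al]. Lemma 2 is a qualitative form of the "multilayer monotonicity" of Allard [Al, §6], Brakke [Br, 5.3] and Menne [Me]. Splitting a finite set into clusters and arguing by blow-up both come from that line of work. Estimates of this kind underlie the approximation of varifolds by multivalued Lipschitz functions in [Alm, Chapter 3], [Br, 5.4] and [Me]. Sorting points along a direction is the device behind Almgren's embedding of unordered tuples in Euclidean space [Alm, 1.2]. None of these results is assumed here, and sorting along a generic direction makes multivalued functions unnecessary.

## 2. Notation and standard facts

Balls $B(z,r)$ are closed. The mass measure of $V$ is $\mu_V$, and $\mathbf v(M)$ is the multiplicity one varifold of a rectifiable set $M$. We abbreviate $[\mathbf v(M)]$ to $[M]$. The image of $V$ under $z\mapsto (z-a)/r$ is $V^{a,r}$. Planes are identified with their orthogonal projections. We put
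$$\Theta(\mu,z,r)=\frac{\mu(B(z,r))}{\omega_m r^m},\qquad \Theta(\mu,z)=\lim_{r\to0}\Theta(\mu,z,r),\qquad \Theta_\infty(\mu)=\lim_{r\to\infty}\Theta(\mu,0,r)$$
whenever the limits exist.

The flat norm is $\mathcal F(A)=\inf_Q\{\mathbf M(A-\partial Q)+\mathbf M(Q)\}$. The seminorm $\mathcal F_W$ is defined in the same way using the mass $\mathbf M_W$ in $W$. Flat convergence in $U$ means convergence in $\mathcal F_W$ for every open $W\Subset U$, as in [W1, §5].

These quantities are subadditive and satisfy $\mathcal F_W\le\mathcal F\le\mathbf M$ and $\mathcal F_W\le \mathbf M_W$. Shrinking an $m$-chain by a factor $r\le1$ multiplies $\mathcal F$ by at most $r^m$. The map $V\mapsto[V]$ is additive, and $\mathbf M([V]\llcorner X)\le\mu_V(X)$ for Borel sets $X$.

We use the area formula and basic facts about Radon measures: weak compactness, differentiation, and the Besicovitch and Vitali covering theorems. Beyond these we need three facts.

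**(A) Monotonicity** ([Al, 5.1], [Si, §40]). If $\|\delta V\|(B(z,r))\le\varepsilon\mu_V(B(z,r))$ for $0<r<R$, then $e^{\varepsilon r}\Theta(\mu_V,z,r)$ is nondecreasing on $(0,R)$.

**(B) Tangent planes** ([Al, 3.5]). If $V$ is integral, then at $\mu_V$-almost every $a$ the density $n=\Theta(\mu_V,a)$ is a positive integer equal to the multiplicity, and $V^{a,r}\to n\mathbf v(P)$ as $r\to0$ for some $m$-plane $P$.

**(C) Low graphs are flat-close to the disc.** Let $D$ be the unit ball of $\mathbb R^m=\mathbb R^m\times\{0\}$. If $f:D\to\mathbb R^{N-m}$ is $L$-Lipschitz, then
$$\mathcal F([\operatorname{graph}f]-[D])\le C(m,L)\sup|f|.$$
Indeed, with $h(t,x)=(x,tf(x))$, the difference equals $\partial h_\#([0,1]\times D)+h_\#([0,1]\times\partial D)$ by the homotopy formula [Fe, 4.1.9]. Both push-forwards have mass at most $C(m,L)\sup|f|$.

## 3. Counting steeply stacked points

In this section and the next, varifolds live in $\mathbb R^N=\mathbb R^m\times\mathbb R^{N-m}$. Points are written $z=(x,y)$, and $P=\mathbb R^m\times\{0\}$. Define a measure, possibly infinite, by
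$$\sigma_V(X)=\|\delta V\|(X)+\int_{z\in X}|S-P|\,dV(z,S).$$
For a sequence $V_i$ we write $\mu_i=\mu_{V_i}$ and $\sigma_i=\sigma_{V_i}$.

A point $z$ is **$\varepsilon$-good** for $V$ if $\Theta(\mu_V,z)$ is a positive integer and
$$\sigma_V(B(z,r))\le\varepsilon\,\mu_V(B(z,r))\qquad\text{for all }0<r<1/\varepsilon. \tag{1}$$
Magnifying by a factor $t\ge1$ multiplies mass and tilt by $t^m$, and first variation only by $t^{m-1}$. It therefore takes $\varepsilon$-good points to $\varepsilon$-good points.

The **weight** of a set $Z$ of good points of $V$ is $w(Z)=\sum_{z\in Z}\Theta(\mu_V,z)$. A set is **$\lambda$-steep** if any two of its points satisfy $|y-y'|\ge\lambda|x-x'|$.

The following lemma extends the upper semicontinuity of density to steep sets of points, which are allowed to collide.

**Lemma 2.** *Let $\lambda>0$, $k\ge1$ and $\varepsilon_i\to0$. Let $V_i$ be integral varifolds such that $\mu_i$ converges to a Radon measure $\mu$. Let $Z_i=\{z_i^1,\dots,z_i^k\}$ be a $\lambda$-steep set of $k$ points that are $\varepsilon_i$-good for $V_i$. Suppose that each sequence $(z_i^j)_i$ converges, and let $Z$ be the set of limits. Then*
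$$\limsup_{i\to\infty}w(Z_i)\le\sum_{z\in Z}\Theta(\mu,z)\le\Theta_\infty(\mu).$$

*Proof.* By (1) at $z_i^1$, we have $\sigma_i(K)\to0$ for every compact $K$. For a unit vector $v\in P$ and $\phi\in C^1_c(\mathbb R^N)$, the identity $\delta V_i(\phi v)=\int\nabla\phi\cdot Sv\,dV_i$ gives
$$\Big|\int\nabla\phi\cdot v\,d\mu_i\Big|\le\int(|\phi|+|\nabla\phi|)\,d\sigma_i\to0.$$
So $\mu$ is invariant under translations along $P$. That is, $\mu=\mathcal L^m\times\nu$ for a Radon measure $\nu$ on $\mathbb R^{N-m}$, and
$$\Theta(\mu,(x,y),r)=\int_{|y'-y|\le r}\Big(1-\frac{|y'-y|^2}{r^2}\Big)^{m/2}d\nu(y').$$
Hence $\Theta(\mu,(x,y))=\nu(\{y\})<\infty$ and $\Theta_\infty(\mu)=\nu(\mathbb R^{N-m})$. The set $Z$ is $\lambda$-steep, so its points have distinct $y$-coordinates. This proves the second inequality.

We prove the first inequality by induction on $k$. After passing to a subsequence, we may assume that the upper limit is a limit.

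*Case 1: $Z$ has more than one point.* Group the points of $Z_i$ according to their limits. Each group has fewer than $k$ points. Apply the induction hypothesis to each group and add.

*Case 2: $Z=\{z\}$.* Let $r_i\to0$ be positive and fix $s>0$. For large $i$, (A) gives
$$\Theta(\mu_i,z_i^1)\le e^{\varepsilon_ir_i}\Theta(\mu_i,z_i^1,r_i)\le e^{\varepsilon_is}\Theta(\mu_i,z_i^1,s).$$
Letting $i\to\infty$ and then $s\to0$, we get
$$\limsup_i\Theta(\mu_i,z_i^1)\le\limsup_i\Theta(\mu_i,z_i^1,r_i)\le\Theta(\mu,z). \tag{2}$$
This settles $k=1$.

If $k\ge2$, let $d_i=\operatorname{diam}Z_i$, so that $d_i\to0$. Move $z_i^1$ to the origin and magnify by $1/d_i$. Weights, steepness and goodness are preserved. Apply (2) with $r_i=Rd_i$ for each $R>0$. It shows that a subsequence of the magnified measures converges to a Radon measure $\mu'$ with $\Theta(\mu',0,R)\le\Theta(\mu,z)$ for all $R$. Along a further subsequence the magnified points converge, and their limit set has diameter 1. The magnified sequence thus falls under Case 1, so
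$$\lim_i w(Z_i)\le\Theta_\infty(\mu')\le\Theta(\mu,z).\qquad\blacksquare$$

## 4. Convergence to a plane

Let $B=B(0,1)$ and $D=B\cap P$. For $E\subset D$ we write $|E|=\mathcal L^m(E)$.

**Proposition 3.** *Let $V_i$ be integral varifolds converging to $n\mathbf v(P)$, where $n$ is a positive integer. Suppose that $\|\delta V_i\|(K)\to0$ for every compact $K$. Then*
$$\mathcal F\big([V_i]\llcorner B-n[D]\big)\to0.$$

*Proof.* Fix $\lambda\in(0,1)$. We show that this flat norm is at most $C\lambda$ for large $i$. Here $C$ denotes constants depending only on $m$, $N$ and $n$.

**Step 1: Discard the bad points.** The hypotheses give $\sigma_i(K)\to0$ for every compact $K$. Choose $\varepsilon_i\to0$ so slowly that
$$\varepsilon_i^{-1}\sigma_i\big(B(0,1+1/\varepsilon_i)\big)\to0.$$
Each point of $B$ at which (1) fails for $V_i$ and $\varepsilon_i$ is the centre of a ball $B'\subset B(0,1+1/\varepsilon_i)$ with $\mu_i(B')<\varepsilon_i^{-1}\sigma_i(B')$. By Besicovitch's covering theorem, the $\mu_i$-measure of the set of such points tends to $0$. So does $\mu_i(B\cap\{|y|\ge\lambda\})$. Hence there are compact sets $G_i\subset B\cap\{|y|\le\lambda\}$ of $\varepsilon_i$-good points with $\mu_i(B\setminus G_i)\to0$.

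For all large $i$,
$$\text{every $\lambda$-steep subset of $G_i$ has weight at most $n$.} \tag{3}$$
Otherwise, since good points have positive integer density, infinitely many $G_i$ would contain a $\lambda$-steep set with at most $n+1$ points and weight at least $n+1$. Along a subsequence, Lemma 2 would then give $n+1\le\Theta_\infty(n\mathcal H^m\llcorner P)=n$.

**Step 2: Most fibres have weight $n$.** For $x\in D$, let $w_i(x)$ be the weight of the fibre $G_i\cap(\{x\}\times\mathbb R^{N-m})$. Fibres are $\lambda$-steep, so $w_i(x)\in\{0,\dots,n\}$ by (3).

Let $J(S)\in[0,1]$ be the Jacobian of the orthogonal projection from $S$ to $P$. It is continuous in $S$, and $J(P)=1$. The area formula and varifold convergence give
$$\int_Dw_i\,dx=\int_{z\in G_i}J(S)\,dV_i(z,S)\to n|D|.$$
Therefore $|\{w_i\ne n\}|\le\int_D(n-w_i)\,dx\to0$. From now on, fix any $i$ so large that (3) holds and
$$|\{w_i\neq n\}|\le\lambda,\qquad \mu_i(B)\le n|D|+\lambda. \tag{4}$$

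**Step 3: Sort the fibres.** Say that a vector $u_0$ in the unit ball of $\mathbb R^{N-m}$ *separates* the fibre over $x$ if
$$|u_0\cdot(y-y')|\ge\lambda|y-y'|\qquad\text{whenever }(x,y),(x,y')\in G_i.$$
A fibre has at most $n$ points, so the vectors that fail to separate it lie in at most $n^2$ slabs of width $2\lambda$. The set of failing pairs $(x,u_0)$ is $\sigma$-compact, hence measurable. By Fubini's theorem and (4), there are a single $u_0$ and a Borel set $E\subset D$ with $|D\setminus E|\le C\lambda$ such that every fibre over $E$ has weight $n$ and is separated by $u_0$.

For $x\in E$, list the points of the fibre, repeated according to multiplicity, as
$$(x,f_1(x)),\ \dots,\ (x,f_n(x))$$
in nondecreasing order of $u_0\cdot y$. Let $u$ be any vector with $|u-u_0|\le\lambda$; note that $|u|\le2$. By separation, $u$ gives the same order:
$$u\cdot f_1(x)\le\dots\le u\cdot f_n(x).$$

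We claim that $u\cdot f_j$ is $2\lambda$-Lipschitz on $E$. If not, there are distinct $x,x'\in E$ with $u\cdot(f_j(x')-f_j(x))>2\lambda|x'-x|$. For all $p\le j\le q$ we then have
$$2|f_q(x')-f_p(x)|\ \ge\ u\cdot(f_q(x')-f_p(x))\ \ge\ u\cdot(f_j(x')-f_j(x))\ >\ 2\lambda|x'-x|.$$
So the first $j$ points over $x$ and the last $n-j+1$ points over $x'$ form a $\lambda$-steep set of weight at least $n+1$. This contradicts (3) and proves the claim.

For each unit vector $v\in\mathbb R^{N-m}$, the function $\lambda v\cdot f_j=(u_0+\lambda v)\cdot f_j-u_0\cdot f_j$ is therefore $4\lambda$-Lipschitz. Hence each $f_j$ is $4$-Lipschitz on $E$.

**Step 4: Compare with the disc.** Extend each coordinate of each $f_j$ to a $4$-Lipschitz function $D\to[-\lambda,\lambda]$. Let $X$ be the part of $G_i$ lying over $E$. By construction,
$$V_i\llcorner X=\sum_{j=1}^n\mathbf v(\operatorname{graph}f_j|_E).$$
In particular $\mu_i(X)\ge n|E|$, so $\mu_i(B\setminus X)\le C\lambda$ by (4). The graphs over $D\setminus E$ also have total area at most $C\lambda$. Thus
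$$\mathbf M\Big([V_i]\llcorner B-\sum_{j=1}^n[\operatorname{graph}f_j]\Big)\le C\lambda.$$
By (C), each $[\operatorname{graph}f_j]$ is within flat distance $C\lambda$ of $[D]$. $\blacksquare$

## 5. Proof of Theorem 1

Write $\mu_i=\mu_{V_i}$ and $\mu=\mu_V$. It suffices to show that every subsequence of $[V_i]$ has a further subsequence converging to $[V]$. So we may assume that $\|\delta V_i\|$ converges to a Radon measure $\beta$ on $U$. Then $\|\delta V\|\le\beta$. For a ball $B'\subset U$ put
$$\Phi(B')=\limsup_{i\to\infty}\mathcal F\big(([V_i]-[V])\llcorner B'\big)\le 2\mu(B').$$

**Blow-up.** We claim that for $\mu$-almost every $a$,
$$\Phi(B(a,r))=o\big(\mu(B(a,r))\big)\qquad\text{as }r\to0. \tag{5}$$
By (B) and differentiation of $\beta$ with respect to $\mu$, almost every $a$ satisfies
$$V^{a,r}\to n\mathbf v(P),\qquad \Theta(\mu,a)=n,\qquad\beta(B(a,r))=O(r^m)$$
for some plane $P$ and integer $n\ge1$. Fix such a point and rotate so that $P=\mathbb R^m\times\{0\}$. The claim is local, so in proving it we may restrict all varifolds to a fixed ball about $a$ and regard them as varifolds in $\mathbb R^N$.

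Let $r_k\to0$. For each $k$ we have $V_i^{a,r_k}\to V^{a,r_k}$ inside the magnified ball, and these balls exhaust $\mathbb R^N$. For each $R$ and all large $k$, both
$$\|\delta V^{a,r_k}\|(B(0,R))\qquad\text{and}\qquad\limsup_i\|\delta V_i^{a,r_k}\|(B(0,R))$$
are at most $r_k^{1-m}\beta(B(a,Rr_k))=O(r_k)$.

Consequently, whenever $i_k\to\infty$ fast enough, the two sequences $V^{a,r_k}$ and $V_{i_k}^{a,r_k}$ satisfy the hypotheses of Proposition 3. Subtracting the two conclusions and scaling back gives
$$\mathcal F\big(([V_{i_k}]-[V])\llcorner B(a,r_k)\big)=o(r_k^m).$$
By the definition of $\Phi$, we can also choose $i_k$ so that the left side is at least $\frac12\Phi(B(a,r_k))$. This proves (5).

**Covering.** Fix open sets $W\Subset W'\Subset U$ and $\tau>0$. By (5), almost every point of $W'$ is the centre of arbitrarily small balls $B'\subset W'$ with
$$\Phi(B')\le\tau\mu(B')\qquad\text{and}\qquad\mu(\partial B')=0.$$
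By the Vitali covering theorem for Radon measures, there are finitely many disjoint such balls $B_l$ for which the compact set $K=\overline W\setminus\bigcup_l\operatorname{int}B_l$ has $\mu(K)<\tau$. Then
$$\mathcal F_W([V_i]-[V])\le\sum_l\mathcal F\big(([V_i]-[V])\llcorner B_l\big)+\mu_i(K)+\mu(K).$$
Since $\limsup_i\mu_i(K)\le\mu(K)$, it follows that
$$\limsup_{i\to\infty}\mathcal F_W([V_i]-[V])\le\tau\mu(W')+2\tau.$$
Letting $\tau\to0$ gives $[V_i]\to[V]$. The boundary operator is continuous in the flat topology, so $\partial[V_i]\to\partial[V]$. $\blacksquare$

**Remark.** As in [W1, Theorem 3.3], we assumed that $V$ is integral, which is automatic by Allard's theorem [Al, 6.4]. The proof in fact needs only that $V$ is rectifiable, and then reproves its integrality. Suppose that the limit in Proposition 3 is $\theta\mathbf v(P)$ with $\theta>0$ real, and put $n=\lfloor\theta\rfloor$. Steps 1 and 2 give $w_i\le n$ and $\int_Dw_i\to\theta|D|$, so $\theta=n$. The blow-up above applies this at almost every point of $V$.

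## 6. The theorem for currents

An integer-multiplicity rectifiable current $A$ is *compatible* with an integral varifold $V$ if $\Theta(\mu_V,\cdot)-\Theta(\mu_A,\cdot)$ is a nonnegative even integer $\mathcal H^m$-almost everywhere. Equivalently, $\mu_A\le\mu_V$ and the reduction of $A$ mod 2 is $[V]$.

For completeness we deduce White's companion result [W1, Theorems 1.2 and 3.6]. Its statement includes a compactness assertion, for which we use the Federer–Fleming theorem [Si, 27.3 and 31.2]: a sequence of integer-multiplicity currents with locally bounded masses and boundary masses has a subsequence converging to an integer-multiplicity current in the local integral flat topology.

**Corollary 4.** *Let $V_i\to V$ be as in Theorem 1, and let $A_i$ be integer-multiplicity currents compatible with $V_i$. Suppose that $\partial A_i\to\Gamma$ in the integral flat topology. Then a subsequence of $A_i$ converges in that topology to an integer-multiplicity current $A$. Every such limit is compatible with $V$ and satisfies $\partial A=\Gamma$.*

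*Proof.* Since $\mu_{A_i}\le\mu_{V_i}$, we may pass to a subsequence converging weakly to a current $A$. Any such limit satisfies $\mu_A\le\mu_V$ and $\partial A=\Gamma$.

Fix open sets $W\Subset W'\Subset U$ and $\tau>0$. The boundaries form a Cauchy sequence. So there is $j$ such that for all $i\ge j$,
$$\partial(A_i-A_j)=R_i+\partial Q_i\quad\text{in }W',\qquad \mathbf M_{W'}(R_i)+\mathbf M_{W'}(Q_i)<\tau,$$
with $R_i$ and $Q_i$ of integer multiplicity. The currents $T_i=A_i-A_j-Q_i$ have boundary $R_i$ in $W'$, so the Federer–Fleming theorem applies to them there. Thus every subsequence has a further subsequence along which $T_i$ converges to an integer-multiplicity current $T$. Along it, $Q_i$ converges weakly in $W'$ to $Q=A-A_j-T$, and $\mathbf M_{W'}(Q)\le\tau$.

Since $\tau$ is arbitrary, $A$ is locally a limit in mass of integer-multiplicity currents, and so has integer multiplicity. The identity $A_i-A=(T_i-T)+Q_i-Q$ then gives $\limsup\mathcal F_W(A_i-A)\le2\tau$ along the further subsequence, where $\mathcal F_W$ is now the integral flat seminorm. Hence $A_i\to A$ in the integral flat topology.

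Reduction mod 2 does not increase flat seminorms, so $[V_i]$ converges to the reduction of $A$. By Theorem 1, that reduction is $[V]$. Together with $\mu_A\le\mu_V$, this is compatibility. $\blacksquare$

For currents the boundary hypothesis cannot be dropped. Cut a segment $I$ into $2i$ equal pieces and orient them alternately. The resulting currents are all compatible with $\mathbf v(I)$, but they converge weakly to $0$, which is not.
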